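\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\hel}{\mathfrak{h}}
\newcommand{\jh}{\widehat{\jmath}}
\newcommand{\sh}{\widehat{\sigma}}

\begin{document}
\begin{center}
\textbf{\large Exact Credible Bands of Minimax Width through an Empirical Bayes Prior on the Bias}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct empirical Bayes credible bands for a regression function whose frequentist coverage converges to their credibility level and whose width adapts at the minimax rate. They need no blow-up factor, no sample splitting and no diverging undersmoothing. The resolution is chosen by a Bayes Lepski rule. The bias, which is then of the same order as the width, receives a prior that is fitted by maximum likelihood. Under a polished tail condition, the posterior law of the studentized supremum norm error is a consistent estimator of its sampling law. For piecewise polynomials this holds at every smoothness $\alpha>2/5$. The threshold is sharp: for $\alpha\leq2/5$ no estimator of that law is consistent at a resolution of minimax order. For a local basis that traces a snowflake curve, the result holds at every $\alpha>0$.
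\end{abstract}

\textbf{Keywords:} Bayes Lepski, volume of tube, adaptive credible bands, exact coverage, mixture likelihood, approximate degree, self-similar.\vspace{5pt}

\textbf{MSC2010 classifications:} Primary 62G15; secondary 62G08, 62C12

\section{Introduction}
One would like a credible band to be usable as a confidence band of the same level, and to be as narrow as the smoothness of the unknown function allows. We study this question in the model
\begin{align}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dotsc,n,
\end{align}
with fixed covariates in $[0,1]$ and independent $\mathrm{N}(0,\sigma^2)$ errors of unknown variance. The benchmark width at H\"older smoothness $\alpha$ is $(\log n/n)^{\alpha/(2\alpha+1)}$. Honest bands cannot adapt to it unless some functions are excluded \cite{low}, and the usual restriction is self-similarity \cite{gn}.

Yoo and van der Vaart \cite{yv} select the dimension of a Gaussian series prior by a Lepski rule and compute the posterior quantile from the volume of a tube. Their Theorem 4.2 asserts coverage at least $1-\gamma+o(1)$ under three conditions, the third of which makes the bias negligible relative to the radius. At a dimension $J$ of minimax order this condition fails. It is verified in \cite{yv} from $J^{-\alpha}\asymp\sqrt{J/n}$, whereas the balance that defines $J$ is $J^{-\alpha}\asymp\sqrt{J\log n/n}$. Proposition \ref{prop:gauss} below shows that the coverage can indeed tend to zero.

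The same obstacle divides the rest of the literature. Undersmoothing gives asymptotically exact bands that miss the minimax rate, while adding a bound for the bias gives the minimax rate with conservative coverage. Bull \cite{bull} constructs one band of each kind, the exact one with a logarithmic loss. Chernozhukov, Chetverikov and Kato \cite{cck} describe the same alternative, and Armstrong \cite{arm} determines how the width of a conservative band must depend on the self-similarity constant. Hall and Horowitz \cite{hh} avoid undersmoothing but cover only most points. Among Bayesian procedures, the bands of \cite{yg} are inflated and those of \cite{cr} have near-optimal diameter. The sets of \cite{cn,ray} obtain an exact level from an additional multiscale ball, with a diverging factor in the diameter.

In this paper we obtain exact coverage and minimax width from a single band of the ordinary form, estimate $\pm$ posterior quantile $\times$ standard deviation. The smoothness may range over $[a,q]$ for any fixed $a>0$. Exactness alone could be manufactured by randomization, so we prove more: the posterior consistently estimates the whole sampling distribution of the studentized supremum error, bias included.

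The idea is that the bias need not be estimated, only its distribution across the cells of a partition. We model the cellwise biases as draws from a law $G$, and fit $G$ by maximum likelihood in the manner of Kiefer and Wolfowitz \cite{kw}. The probability of leaving the band in one cell is the Gaussian measure of a tube whose radius depends on the bias (compare Sun and Loader \cite{sl}). We show that its average under $G$ can be estimated with vanishing relative error. Distributions of biases have been used before to obtain average coverage of many intervals \cite{akp,ling}; here the coverage is simultaneous.

Our proofs borrow several tools. Polynomial approximation and moment matching are used as in the estimation of nonsmooth functionals \cite{lns,cl}, and the three circles argument is related to \cite{psw}. The functional to be approximated is a maximum. What governs it is the fact that the OR of $N$ bits has approximate degree of order $\sqrt N$ \cite{ns}, and our polynomials imitate recursive quantum search \cite{hmw,aa}. This square root produces the threshold $2/5$ for piecewise polynomials. The basis that removes the threshold is Assouad's snowflake embedding \cite{assouad}.

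Section \ref{sec:not} fixes notation, and Section \ref{sec:prior} defines the stopping rule and the prior. The main theorem is in Section \ref{sec:band}. It is applied to piecewise polynomials in Section \ref{sec:poly}, which also contains the negative results, and to snowflake bases in Section \ref{sec:snow}. Section \ref{sec:proof} gives the proofs and Section \ref{sec:app} three auxiliary lemmas.

\section{Notations and Definitions}\label{sec:not}
Fix an integer $q\geq2$ and a number $0<a\leq1/2$, a lower bound for the smoothness. The \emph{cells} of level $j$ are the $2^j$ dyadic intervals of length $2^{-j}$. A function on a cell is identified with a function on $[0,1]$ by the affine change of variable. Let $\mathcal S_j$ be the space of functions that are polynomials of degree less than $q$ on each cell of level $j$, and put
\begin{align*}
e_j(f)=\inf_{p\in\mathcal S_j}\|f-p\|_\infty,\qquad r_j=\sqrt{\frac{2^j\log n}{n}},\qquad w=\sqrt{\log n},\qquad L=\lceil(\log\log n)^2\rceil.
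\end{align*}
Thus $2^{L}=n^{o(1)}$ exceeds every power of $w$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean and $L_2[0,1]$ inner products and norms, and $Q_l$ for the $L_2$-projection onto $\mathcal S_l$. The standard normal tail is $\overline\Phi$. The constants $c,C>0$ may change from line to line, and all statements are for large $n$.

\section{The Bayes Lepski's method with a prior on the bias}\label{sec:prior}
We assume that for some positive, H\"older continuous density $p_X$ on $[0,1]$ and all intervals $I$,
\begin{align}\label{eq:design}
\Big|\#\{i:X_i\in I\}-n\int_Ip_X\Big|\leq C\big(\sqrt{n|I|\log n}+\log n\big).
\end{align}
This covers quantile designs and almost every i.i.d.\ design. Take integers with $2^{j_{\min}}\asymp(n/\log n)^{1/(2q+1)}$ and $2^{j_{\max}}\asymp n^{1/(1+a)}$, and let $\mathcal J=\{j_{\min},\dotsc,j_{\max}\}$. Let $K_j$ be the least squares projection onto $\mathcal S_j$. Then $\widetilde f_j=K_jY$ is the posterior mean under the flat prior on $\mathcal S_j$. Let $\sh^2$ be the residual sum of squares of $\widetilde f_{j_{\max}}$ divided by $n-q2^{j_{\max}}$. Following \cite{lepski,yv}, define
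\begin{align}\label{eq:lepski}
\widehat j_n=\min\big\{j\in\mathcal J:\|\widetilde f_j-\widetilde f_i\|_\infty\leq\tau\sh r_i\text{ for all }i\in\mathcal J,\ i>j\big\}.
\end{align}
The band will be built at level $\jh=\min(\widehat j_n+m,\,j_{\max}-L)$. Here $\tau$ and $m$ are constants.\vspace{5pt}

\noindent\textbf{Global assumption on true model}:\\
Under $P_0$ the regression function is a continuous function $f_0$, and the error variance is a fixed $\sigma_0^2>0$.\vspace{5pt}

For adaptation we use a supremum norm version of the polished tail condition of \cite{szabo}. For a fixed $j_0$, let $\mathcal F(a,R)$ be the set of continuous $f$ with $e_{j_0}(f)\leq R$ and
\begin{align}\label{eq:polished}
e_{j+l}(f)\leq R\,2^{-al}e_j(f),\qquad j\geq j_0,\ l\geq0.
\end{align}
For $\alpha\geq a$ the self-similar class
\begin{align*}
\mathcal F^\alpha(\delta,R)=\{f\text{ continuous}:\delta2^{-j\alpha}\leq e_j(f)\leq R2^{-j\alpha}\text{ for all }j\geq j_0\}
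\end{align*}
is contained in $\mathcal F(a,\max(R,R/\delta))$. Condition \eqref{eq:polished} imposes no lower bound on the approximation error. In particular it admits polynomials of degree less than $q$, which the condition in \cite{yv} excludes. Write $e_j=e_j(f_0)$ and $j_n^*=\min\{j\geq j_{\min}:e_j\leq\sigma_0r_j\}$.

\begin{proposition}\label{prop:lepski}
For large $\tau$ there is a constant $\kappa$ such that, with probability tending to one uniformly over $\mathcal F(a,R)$, we have $j_n^*-\kappa\leq\widehat j_n\leq j_n^*$ and $\widehat j_n$ coincides with a function of $(\widetilde f_{j_n^*},\sh)$.
\end{proposition}

\subsection{Preliminary: estimating the distribution of the bias}
A \emph{local basis of index} $H\in(0,1]$ is an orthonormal system $\phi=(\phi_1,\dotsc,\phi_d)$ in $L_2[0,1]$, with $\phi_1=1$, whose span contains $\mathcal S_0$ and which satisfies
\begin{align}\label{eq:index}
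\|\phi(t)-\phi(t')\|\asymp|t-t'|^H,\qquad t,t'\in[0,1].
\end{align}
Let $\mathcal V\subset\mathcal S_L$ be the image of its span under $Q_L$. Gram--Schmidt gives an orthonormal basis of $\mathcal V$ that starts with $1$ and is uniformly within $O(2^{-LH})$ of $\phi$. From now on $\phi$ denotes this basis, so \eqref{eq:index} holds up to an additive error $O(2^{-LH})$. Let $Q$ be the $L_2$-projection onto $\mathcal V$, and $\mathcal W=\mathcal S_L\ominus\mathcal V$. For a small constant $\epsilon>0$ put $\rho=\epsilon w$ and
\begin{align*}
\mathcal B&=\big\{h\in\mathcal S_L:\|h\|_\infty\leq\rho,\ |h(t)-h(t')|\leq\rho(|t-t'|+2^{-L})^a\text{ for all }t,t'\big\},\\
\mathcal K&=\{h-Qh:h\in\mathcal B\}\subset\mathcal W.
\end{align*}

Fix a level $j\leq j_{\max}-L$ in $\mathcal J$, and let $J=2^j$. Cell $k$ contains $n_k$ design points, and $\langle\cdot,\cdot\rangle_k$ denotes the average of a product over them. On cell $k$ the prior is
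\begin{align}\label{eq:prior}
f=v_k+\sigma n_k^{-1/2}g_k,\qquad v_k\text{ flat on }\mathcal V,\qquad g_1,\dotsc,g_J\overset{\text{i.i.d.}}{\sim}G,
\end{align}
where $G$ is a distribution on the compact set $\mathcal K$. We set $\sigma=\sh$. Let $\bar g$ be the residual of $g$ after $\langle\cdot,\cdot\rangle_k$-projection onto $\mathcal V$. Integrating out $v_k$ leaves the likelihood
\begin{align*}
\mathcal L_k(g)=\exp\big\{\sqrt{n_k}\langle Y,\bar g\rangle_k/\sh-\langle\bar g,\bar g\rangle_k/2\big\}.
\end{align*}
Let $\widehat G_j$ be a measurable maximizer of $\prod_k\int\mathcal L_k\,dG$ over all $G$ with at most $\lceil\sqrt J\,\rceil$ atoms. We write $\Pi_j(\cdot|Y)$ for the posterior with $G=\widehat G_j$.

Let $\widehat f_j$ be the cellwise least squares fit from $\mathcal V$, and $\sigma_0^2V_j(x)$ its variance. Under the posterior the cells are independent, and on cell $k$
\begin{align}\label{eq:post}
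f=\widehat f_j+\sh n_k^{-1/2}(Z_k+\bar g_k).
\end{align}
Here $Z_k$ is standard Gaussian in $(\mathcal V,\langle\cdot,\cdot\rangle_k)$, and $g_k$ is independent of $Z_k$ with law $\widehat G_{j,k}\propto\mathcal L_k\,d\widehat G_j$. So $\widehat f_j$ and $\sh^2V_j$ are the posterior mean and variance of the projection of $f$ onto the local basis. Differentiating the likelihood in the weights of $\widehat G_j$ gives
\begin{align}\label{eq:self}
J^{-1}\sum_k\widehat G_{j,k}=\widehat G_j.
\end{align}

Call $j\in[j_{\min},j_{\max}-L]$ \emph{admissible} for $f_0$ if
\begin{align}\label{eq:adm}
e_{j+l}\leq\epsilon^22^{-al}\sigma_0r_j\qquad\text{for all }l\geq0.
\end{align}
This allows a bias of the same order as the width of the band. Let $h_k$ be the restriction of $\sqrt{n_k}(K_{j+L}f_0-K_jf_0)/\sigma_0$ to cell $k$. Put $g_k^0=h_k-Qh_k$, and let $G_0$ be the empirical distribution of $g_1^0,\dotsc,g_J^0$. With $\mu$ the standard Gaussian measure on $\mathcal W$, define
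\begin{align*}
p_g(x)=e^{\langle g,x\rangle-\|g\|^2/2},\qquad p_G=\int p_g\,dG(g),\qquad\hel^2(G,G')=\int(\sqrt{p_G}-\sqrt{p_{G'}})^2d\mu.
\end{align*}

\begin{proposition}\label{prop:hel}
There is $c_1>0$ such that, for every small enough $\epsilon$, the following holds uniformly over $f_0$ and admissible $j$. The law $G_0$ is supported on $\mathcal K$, and $P_0(\hel(\widehat G_j,G_0)\leq n^{-c_1})\to1$.
\end{proposition}

\section{Exact credible bands through geometry}\label{sec:band}
\subsection{Tail probabilities and tubes of variable radius}
Let $s=\|\phi(\cdot)\|$, so that $1\leq s\leq C$. Then $\beta=\phi/s$ is a curve in the unit sphere of $\mathbb R^d$. For $\xi\sim\mathrm N_d(0,I)$ define
\begin{align*}
F_u(g)=P\Big(\sup_t|\langle\beta(t),\xi\rangle-g(t)/s(t)|>u\Big)=F_u(-g).
\end{align*}
This is the probability of leaving the band in a cell with bias $g$. Let $\overline\chi(v)=P(\|\xi\|>v)$, which is $(c_d+o(1))v^{d-2}e^{-v^2/2}$ as $v\to\infty$, and let $\omega=\xi/\|\xi\|$. For $u>\|g/s\|_\infty$, polar coordinates give
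\begin{align}\label{eq:polar}
F_u(g)=\E\,\overline\chi(v(\omega)),\qquad v(\omega)=\inf\frac{u+\varsigma g(t)/s(t)}{\langle\varsigma\beta(t),\omega\rangle}.
\end{align}
The infimum runs over $t\in[0,1]$ and $\varsigma=\pm1$ with a positive denominator. For $g=0$ this is the usual mixture of tube volumes. In general the radius of the tube varies with the bias.

Put $w_J=\sqrt{2\log J}\asymp w$ and $U=[w_J/2,2w_J]$. For $g\in\mathcal K$ we have $\|g/s\|_\infty\leq2\rho$, which is at most $w_J/100$ when $\epsilon$ is small.

\begin{lemma}\label{lem:tube}
Uniformly over $u\in U$ and functions $g$ with $b=\|g/s\|_\infty\leq w_J/100$,
\begin{align*}
\overline\Phi(u-b)\leq F_u(g)\leq\overline\chi(u-b),\qquad F_{u+o(1/w)}(g)=(1+o(1))F_u(g).
\end{align*}
\end{lemma}

The next result is the core of the paper. It needs the following relation between the smoothness and the index of the basis:
\begin{align}\label{eq:cond}
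a>\frac{2H}{4H+1},\qquad\text{equivalently}\qquad\frac2a-\frac1H<4.
\end{align}

\begin{proposition}\label{prop:stab}
Assume \eqref{eq:cond}, and let $\epsilon$ be small enough. Uniformly over $j\in\mathcal J$, $u\in U$ and distributions $G,G'$ on $\mathcal K$ with $\hel(G,G')\leq n^{-c_1}$,
\begin{align*}
\int F_u\,dG=(1+o(1))\int F_u\,dG'.
\end{align*}
\end{proposition}

\subsection{Variable width credible bands}
Let $T_j(f)=\sup_x|f(x)-\widehat f_j(x)|/\sqrt{V_j(x)}$. Its posterior and sampling distribution functions, in units of the noise level, are
\begin{align*}
\widehat\Gamma_j(u)=\Pi_j(T_j(f)\leq\sh u\,|\,Y),\qquad\Gamma_j(u)=P_0(T_j(f_0)\leq\sigma_0u).
\end{align*}
The function $\widehat\Gamma_j$ is continuous. With $u_{\gamma,j}$ its $(1-\gamma)$-quantile, the band
\begin{align*}
\mathcal C_\gamma=\Big\{f:|f(x)-\widehat f_{\jh}(x)|\leq u_{\gamma,\jh}\,\sh\sqrt{V_{\jh}(x)}\text{ for all }x\in[0,1]\Big\}
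\end{align*}
has posterior probability exactly $1-\gamma$.

\begin{theorem}[Exact coverage]\label{th:main}
Assume \eqref{eq:design} and \eqref{eq:cond}. Let $\tau$ be large enough and $\epsilon$ small enough, depending on $q$, $a$, the basis and the design. Let $m$ be large enough, depending also on $R$.
\begin{enumerate}
\item Uniformly over $f_0$ and admissible $j$, $\|\widehat\Gamma_j-\Gamma_j\|_\infty\to0$ in $P_0$-probability.
\item Uniformly over $f_0\in\mathcal F(a,R)$, $\|\widehat\Gamma_{\jh}-\Gamma_{\jh}\|_\infty\to0$ in $P_0$-probability, and
\begin{align*}
\sup_{f_0\in\mathcal F(a,R)}\ \sup_{0<\gamma<1}\big|P_0(f_0\in\mathcal C_\gamma)-(1-\gamma)\big|\to0.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{corollary}[Radius]\label{cor:radius}
Fix $\gamma$. With probability tending to one uniformly over $\mathcal F(a,R)$, the radius of $\mathcal C_\gamma$ is, at every $x$, of the order $\min_{j\geq j_{\min}}(e_j+\sigma_0r_j)$. On a H\"older ball of order $\alpha\leq q$ this is $O((\log n/n)^{\alpha/(2\alpha+1)})$.
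\end{corollary}

The first part of the theorem uses no self-similarity. The second requires the user to supply $R$, and \cite{arm} shows that an adaptive band cannot dispense with such a constant.

\section{Application I: Piecewise polynomials}\label{sec:poly}
The first $q$ Legendre polynomials form a local basis of index $H=1$. Here $\widehat f_j=\widetilde f_j$, and \eqref{eq:cond} reads $a>2/5$.

\begin{corollary}\label{cor:poly}
Let $2/5<a\leq1/2$ and $0<\delta<R$. The piecewise polynomial band can be tuned so that, uniformly over $\alpha\in[a,q]$ and $f_0\in\mathcal F^\alpha(\delta,R)$, its coverage tends to $1-\gamma$ and its radius is of order $(\log n/n)^{\alpha/(2\alpha+1)}$ with probability tending to one.
\end{corollary}

\subsection{Two limitations}
The threshold $2/5$ does not come from the choice of prior. It binds every method, including the bootstrap.

\begin{theorem}\label{th:lower}
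Use the polynomial basis, and let $0<\alpha\leq2/5$ and $0<\delta<R$. Let $j=j_n\geq j_{\min}$ be deterministic with $2^j=O(\{n(\log n)^{1-5\alpha}\}^{1/(2\alpha+1)})$. Then, even if $\sigma_0$ is known,
\begin{align*}
\liminf_{n\to\infty}\ \inf_{\widehat\Gamma}\ \sup_{f_0\in\mathcal F^\alpha(\delta,R)}P_0\big(\|\widehat\Gamma-\Gamma_j\|_\infty\geq1/3\big)\geq1/3,
\end{align*}
where the infimum is over all estimators.
\end{theorem}

So for $\alpha\leq2/5$ the law of the error can be estimated only at levels where $r_j$ exceeds the minimax rate by a factor of larger order than $(\log n)^{(2-5\alpha)/(4\alpha+2)}$.

The second limitation explains why a prior on the bias is needed. The function $x^q$ is self-similar of order $q$ in the sense of \cite{yv}. A band from that paper has minimax radius for this function only if its dimension lies in the range below.

\begin{proposition}\label{prop:gauss}
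In the setting of \cite[Section 5]{yv}, let $\mathcal D_J$ be the volume of tube band based on $J$ B-splines of order $q$. If $f_0(x)=x^q$, then
\begin{align*}
P_0\big(f_0\in\mathcal D_J\text{ for some }J\text{ with }(n/\log n)^{1/(2q+1)}\leq J\leq n^{1/(2q+1)}\big)\to0.
\end{align*}
\end{proposition}

\section{Application II: Snowflake bases}\label{sec:snow}
Condition \eqref{eq:cond} becomes weaker as the curve $\beta$ becomes rougher, because a given direction $\omega$ is then close to a shorter piece of the curve. For $0<H<1$ and an integer $p$, consider the lacunary series
\begin{align*}
\psi_l(t)=\sum_{k\geq0,\ k\equiv l\ (\mathrm{mod}\ p)}2^{-Hk}\exp(\mathrm i2^kt),\qquad l=0,\dotsc,p-1.
\end{align*}

\begin{lemma}\label{lem:snow}
For large $p$, the span of $\mathcal S_0$ and of the real and imaginary parts of $\psi_0,\dotsc,\psi_{p-1}$ has a local basis of index $H$.
\end{lemma}

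The choice $H=a/2$ satisfies \eqref{eq:cond} for every $a$. Theorem \ref{th:main} and Corollary \ref{cor:radius} therefore give the whole range of smoothness.

\begin{corollary}\label{cor:snow}
For every $0<a\leq1/2$ and $0<\delta<R$, the snowflake band can be tuned so that the following holds uniformly over $\alpha\in[a,q]$ and $f_0\in\mathcal F^\alpha(\delta,R)$. Its credibility is $1-\gamma$, its coverage tends to $1-\gamma$, and its radius is of order $(\log n/n)^{\alpha/(2\alpha+1)}$ with probability tending to one.
\end{corollary}

These results are asymptotic, and the constants have not been optimized. The proofs use the independence of the cells, so they do not cover smooth splines or overlapping wavelets. We also do not treat the variant of self-similarity in \cite{bull}, which allows long gaps between active levels.

\section{Proofs}\label{sec:proof}
By \eqref{eq:design}, a cell of level $j\in\mathcal J$ has $n_k\asymp n2^{-j}$. The empirical distribution of its rescaled design points is within $n^{-c}$ of the uniform one in Kolmogorov distance. Integration by parts then gives
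\begin{align}\label{eq:gram}
|\langle v,v'\rangle_k-\langle v,v'\rangle|\leq n^{-c}\|v\|\|v'\|,\qquad v,v'\in\mathcal S_L.
\end{align}
Here and below, factors $2^{O(L)}$ are absorbed into $n^{-c}$. Such exponents $c$ can be chosen independently of $\epsilon$, once $\epsilon$ is small.

It follows that $\|f_0-K_jf_0\|_\infty\lesssim e_j$ and $n_kV_j=s^2(1+O(n^{-c}))$. For a large $C$, the event $\mathcal N_j=\{\|K_j\varepsilon\|_\infty\leq C\sigma_0r_j\}$ has probability at least $1-n^{-2}$. Finally $|\sh-\sigma_0|\lesssim e_{j_{\max}}+O_P(n^{-1/2})$. This is at most $n^{-c}$ with probability tending to one if $f_0\in\mathcal F(a,R)$ or if some level is admissible.

\begin{proof}[Proof of Proposition \ref{prop:lepski}]
Write $j^*=j_n^*$. By \eqref{eq:polished}, $2^{j^*}\lesssim n^{1/(2a+1)}$, so $j^*+m+L\leq j_{\max}$. Work on the event that all $\mathcal N_i$ hold and $\sigma_0/2\leq\sh\leq2\sigma_0$. Then $\|\widetilde f_i-f_0\|_\infty\leq C_0\sigma_0r_i$ for $i\geq j^*$, with $C_0$ depending only on $q$ and the design. Hence $\|\widetilde f_{j^*}-\widetilde f_i\|_\infty\leq4C_0\sh r_i$.

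Take $\tau(1-2^{-1/2})\geq4C_0$. Then $\widehat j_n\leq j^*$. Moreover, a level $j<j^*$ that passes the comparison with $j^*$ also passes those with all $i>j^*$. So only comparisons with $i\leq j^*$ matter, and these depend only on $(\widetilde f_{j^*},\sh)$.

If $\widehat j_n=j<j^*$, then $e_j\leq\|\widetilde f_j-f_0\|_\infty\leq(2\tau+C_0)\sigma_0r_{j^*}$. On the other hand,
$\sigma_0r_{j^*}/\sqrt2<e_{j^*-1}\leq R2^{-a(j^*-1-j)}e_j$. Thus $j^*-j$ is bounded.
\end{proof}

The following lemma reduces the model to independent Gaussian vectors.

\begin{lemma}\label{lem:red}
Let $j$ be admissible and $\epsilon$ small. Then $g_k^0\in\mathcal K$. There are independent standard Gaussian vectors $\xi_k$ in $\mathcal S_L$ such that, with probability tending to one and uniformly in $k$ and $g\in\mathcal K$,
\begin{align}
\big\|\sqrt{n_k}(\widehat f_j-f_0)/\sigma_0-(Q\xi_k-g_k^0)\big\|_\infty&\leq w^{-2}\quad\text{on cell }k,\label{eq:red1}\\
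|\log\mathcal L_k(g)-\log p_g(x_k)|&\leq n^{-c},\quad\text{where }x_k=g_k^0+\xi_k-Q\xi_k.\label{eq:red2}
\end{align}
Likewise, with posterior probability tending to one, $Z_k+\bar g_k$ in \eqref{eq:post} is uniformly within $n^{-c}$ of $Z_k'+g_k$, where the $Z_k'$ are independent standard Gaussian vectors in $(\mathcal V,\langle\cdot,\cdot\rangle)$.
\end{lemma}

\begin{proof}
Let $h$ be the restriction of $\sqrt{n_k}(f_0-K_jf_0)/\sigma_0$ to cell $k$. By \eqref{eq:adm}, $\|h\|_\infty\lesssim\epsilon\rho$, and $h$ is within $C\epsilon\rho2^{-al}$ of some $p_l\in\mathcal S_l$ for each $l$. Markov's inequality, applied to the differences $p_i-p_{i-1}$, bounds the slope of $p_l$ on its cells by $C\epsilon\rho2^{l(1-a)}$. So $h$ oscillates by at most $C\epsilon\rho2^{-al}$ on a cell of level $l$. Since $h$ is continuous, $|h(t)-h(t')|\lesssim\epsilon\rho|t-t'|^a$. Also $\|h_k-h\|_\infty\lesssim\epsilon\rho2^{-aL}$. For small $\epsilon$ this gives $h_k\in\mathcal B$.

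The vector $\zeta_k=\sqrt{n_k}K_{j+L}\varepsilon/\sigma_0$ is standard Gaussian in $(\mathcal S_L,\langle\cdot,\cdot\rangle_k)$. By \eqref{eq:gram} it is the image of a standard Gaussian $\xi_k$ under an operator within $n^{-c}$ of the identity. The $\langle\cdot,\cdot\rangle_k$-projection $Q^{(k)}$ of $\mathcal S_L$ onto $\mathcal V$ is within $n^{-c}$ of $Q$. With probability tending to one, $\max_k\|\xi_k\|\leq2^L$. Now \eqref{eq:red1} and \eqref{eq:red2} follow from the identities
\begin{align*}
\sqrt{n_k}(\widehat f_j-f_0)/\sigma_0=Q^{(k)}(\zeta_k+h_k)-h,\qquad\sqrt{n_k}\langle Y,\bar g\rangle_k=\sigma_0\langle h_k+\zeta_k,\bar g\rangle_k.
\end{align*}
The last assertion follows in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hel}]
The average of the laws of the independent vectors $x_k$ is $p_{G_0}\,d\mu$. As in \cite{zhang}, the arithmetic-geometric mean inequality gives, for $\varphi\geq0$,
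\begin{align}\label{eq:amgm}
\E_0\prod_k\varphi(x_k)\leq\Big(\int\varphi\,p_{G_0}\,d\mu\Big)^J.
\end{align}
Let $M=\lceil\sqrt J\,\rceil$. For $g\in\mathcal K$ we have $\int p_g^2\,d\mu=e^{\|g\|^2}\leq n^{\epsilon^2}$. Sampling $M-1$ atoms from $G_0$ (Maurey's argument) therefore yields a law $G'$ with $\int(p_{G'}-p_{G_0})^2d\mu\leq n^{\epsilon^2}/(M-1)$. Let $G_1$ be the mixture of $G'$ with a mass $M^{-1/2}$ at zero. Then $p_{G_1}\geq M^{-1/2}$, and for small $\epsilon$
\begin{align*}
\int\frac{(p_{G_0}-p_{G_1})^2}{p_{G_1}}\,d\mu\lesssim n^{\epsilon^2}M^{-1/2}\leq J^{-1/5}.
\end{align*}
Apply \eqref{eq:amgm} with $\varphi=p_{G_0}/p_{G_1}$ and Markov's inequality. This gives $\sum_k\log\varphi(x_k)\lesssim J^{4/5}$ with probability tending to one. Since $\widehat G_j$ has likelihood at least that of $G_1$, \eqref{eq:red2} yields
\begin{align}\label{eq:lik}
\sum_k\log(p_{\widehat G_j}/p_{G_0})(x_k)\geq-Jn^{-c},
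\end{align}
where we may decrease $c$ so that $Jn^{-c}\geq J^{2/3}$.

Move the atoms of $\widehat G_j$ to a $1/n$-net of $\mathcal K$, round the weights up to multiples of $n^{-2}$, and normalize. The result $G^*$ lies in a deterministic set of log-cardinality $J^{1/2+o(1)}$. It satisfies $\hel^2(\widehat G_j,G^*)\lesssim1/n$. Since $\max_k\|x_k\|\leq2^{L+1}$ with probability tending to one, it also satisfies \eqref{eq:lik} with the bound $-2Jn^{-c}$.

For a fixed $G^*$, \eqref{eq:amgm} with $\varphi=\sqrt{p_{G^*}/p_{G_0}}$ bounds the probability of that event by $\exp\{Jn^{-c}-J\hel^2(G^*,G_0)/2\}$. A union bound over those $G^*$ with $\hel^2(G^*,G_0)\geq4n^{-c}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
The lower bound follows by considering a single $t$, and the upper bound from the Cauchy--Schwarz inequality. A shift of $u$ by $o(1/w)$ multiplies $v(\omega)$ in \eqref{eq:polar} by $1+o(w^{-2})$. If $v(\omega)\leq3w_J$, this multiplies $\overline\chi(v(\omega))$ by $1+o(1)$. The other directions contribute at most $\overline\chi(2.9w_J)=o(\overline\Phi(u))$.
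\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
By \eqref{eq:cond} we can fix $0<\eta<1/10$ with $(2+\eta)/a-1/H<4-3\eta$.

\emph{Step 1: localization.} On a cell of level $L$, both $\beta$ and $g/s$ vary by less than any power of $1/w$. Also $P(\|\xi\|>3w_J)=o(F_u(g))$. By Lemma \ref{lem:tube}, restricting $t$ to the $2^L$ left end points of these cells changes $F_u(g)$ by a factor $1+o(1)$.

Let $\ell=(\log w)/w$ and $u_*=u-\|g/s\|_\infty$. Pairs $(t,\varsigma)$ with $c_t:=\langle\varsigma\beta(t),\omega\rangle<\cos\ell$ contribute to \eqref{eq:polar} at most
\begin{align*}
\overline\chi(u_*/\cos\ell)\leq w^Ce^{-u_*^2\ell^2/2}\,\overline\Phi(u_*)=o(F_u(g)).
\end{align*}
The first coordinate $\beta_1=1/s$ of $\beta$ is bounded below. Hence, for a given $\omega$, the remaining pairs all have the same sign $\varsigma$. Let $\mathcal T$ be the set of their points $t$. On $\mathcal T$ the curve $\beta$ varies by at most $2\ell$. As $\phi=\beta/\beta_1$, \eqref{eq:index} shows that $\mathcal T$ has diameter $O(\ell^{1/H})$. Define
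\begin{align*}
v_t(g)=\frac{u+\varsigma g(t)/s(t)}{c_t},\qquad\Psi_t=v_t^{d-2}e^{-v_t^2/2},\qquad\Psi=\max_{t\in\mathcal T}\Psi_t,
\end{align*}
with $\Psi=0$ if $\mathcal T$ is empty. Then $F_u(g)=(c_d+o(1))\E_\omega\Psi(g)$ uniformly. Since $F_u\geq\overline\Phi(u)$, and $G$ and $G'$ can be interchanged, it suffices to prove that, uniformly in $\omega$,
\begin{align}\label{eq:goal}
\int\Psi\,dG\leq(1+o(1))\int\Psi\,dG'+n^{-c}e^{-u^2/2}.
\end{align}

\emph{Step 2: polynomials that locate the maximum.} Fix real numbers $o_t$, $t\in\mathcal T$. Say that $t$ \emph{wins by} $x$ at $g$ if $o_t-wv_t(g)>o_{t'}-wv_{t'}(g)+x$ for all other $t'\in\mathcal T$. We claim that there are polynomials $\pi_t$ on $\mathcal W$, of degree at most $w^{2-\eta}$, such that on $\mathcal K$ we have $0\leq\pi_t\leq1$ and
\begin{align}\label{eq:win}
\pi_t\geq1-4^{-L}\ \text{ if $t$ wins by $w^{-\eta/2}$},\qquad\pi_t\leq4^{-L}\ \text{ if $t$ does not win by $0$}.
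\end{align}

The set $\mathcal B$ is the unit ball of a norm on $\mathcal S_L$. By Auerbach's lemma, there is a projection of $\mathcal S_L$ onto $\mathcal V$ whose operator norm for this norm is at most $d$. Let $S$ be the identity minus this projection. It annihilates $\mathcal V$. So for $g\in\mathcal K$, the function $h=Sg$ lies in $(d+1)\mathcal B$ and $g=h-Qh$. Write $Qh=\langle\theta,\phi\rangle$. Then $h$ and $\theta$ are linear in $g$, $\|\theta\|\lesssim\rho$, and $g/s=h\beta_1-\langle\theta,\beta\rangle$.

Fix $t\in\mathcal T$. As $\beta(t')/c_{t'}-\beta(t)/c_t=O(\ell)$ for $t'\in\mathcal T$,
\begin{align}\label{eq:diff}
v_{t'}-v_t=\frac{u}{c_{t'}}-\frac{u}{c_t}+\frac{\varsigma\beta_1(t')}{c_{t'}}\{h(t')-h(t)\}+\langle a_{t'},(h(t),\theta)\rangle,\qquad\|a_{t'}\|\lesssim\ell,
\end{align}
with $a_{t'}$ not depending on $g$. Put $\Delta=w^{-(2+\eta)/a}$ and $N=\lceil3w^{4-3\eta}\rceil$. For integers $|i|\leq w^{4-3\eta}$ with $t+i\Delta\in[0,1]$, define
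\begin{align*}
z_i=w^{1+\eta}\{h(t+i\Delta)-h(t)\},\qquad y=w^{1+\eta}\ell\,(h(t),\theta).
\end{align*}
For small $\epsilon$ we have $|z_i-z_{i'}|\leq|i-i'|^a\leq|i-i'|^{1/2}$ on $\mathcal K$. All $z_i$ and all coordinates of $y$ are bounded by $\sqrt N$.

By the choice of $\eta$, each $t'\in\mathcal T$ can be assigned an index $i$ with $|t'-t-i\Delta|\leq\Delta$. Then $|h(t')-h(t+i\Delta)|\lesssim w^{-1-\eta}$. Suppose two elements of $\mathcal K$ have values of $(z_i,y)$ within distance $2$. By \eqref{eq:diff}, their values of $w(v_{t'}-v_t)$ differ by $O(w^{-\eta})$ for every $t'$ assigned to $i$.

Let $A_i$ be the set of values of $(z_i,y)$ at those $g\in\mathcal K$ where some $t'\neq t$ assigned to $i$ has $o_{t'}-wv_{t'}\geq o_t-wv_t$. If $t$ does not win by $0$, then some $(z_i,y)$ lies in $A_i$. If $t$ wins by $w^{-\eta/2}$, then every $(z_i,y)$ is at distance more than $1$ from $A_i$. Let $1-\pi_t$ be the polynomial of Lemma \ref{lem:search} with error $4^{-L}$. Its degree is $O(N^{1/2+\eta/10}L)$, which is at most $w^{2-\eta}$. This proves the claim.

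\emph{Step 3: comparison of the integrals.} Write $v_t=v^0+x$ with $v^0=u/c_t\geq u$, so that $x$ is a multiple of $g(t)$. With $Z$ standard normal,
\begin{align*}
e^{-v_t^2/2}=e^{-(v^0)^2/2}\,\E\,e^{(-v^0+\mathrm iZ)x}.
\end{align*}
On $|Z|\leq w$, apply Lemma \ref{lem:circles} to the polynomial $\pi_tv_t^{d-2}$. On $|Z|>w$, which has probability at most $2n^{-1/2}$, bound the integrand by $w^Cn^{C\epsilon}$. For small $\epsilon$ we obtain
\begin{align}\label{eq:small}
\Big|\int\pi_t\Psi_t\,d(G-G')\Big|\leq n^{-c}e^{-u^2/2}.
\end{align}
Let $\Psi^o(g)=\Psi_t(g)$ if some $t$ wins by $w^{-\eta/2}$ at $g$, and $\Psi^o(g)=0$ otherwise. At most one $t$ wins by $0$, so \eqref{eq:win} gives
\begin{align*}
(1-4^{-L})\Psi^o\leq\sum_t\pi_t\Psi_t\leq(1+2^{-L})\Psi.
\end{align*}
Summing \eqref{eq:small} over $t$ proves \eqref{eq:goal} with $\Psi^o$ on the left.

Finally take $o_t=w^{-\eta/4}E_t$, with $E_t$ independent standard exponential variables, and fix $g$. Since $P(E_t>x+x')\geq e^{-x'}P(E_t>x)$ for $x'\geq0$, some $t$ wins by $w^{-\eta/2}$ with probability at least $\exp(-w^{-\eta/4})$. Also $\max_tE_t\leq2L$ with probability at least $1-2^{-L}$. On both events the winner has $w(v_t-\min_{t'}v_{t'})=o(1)$, and hence $\Psi_t=(1-o(1))\Psi$. So the expectation of $\Psi^o(g)$ over the offsets is $(1-o(1))\Psi(g)$, uniformly in $g$. Averaging over the offsets proves \eqref{eq:goal}.
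\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Part 1.} Put $\Lambda_j(u)=J\int F_u\,dG_0$. By Lemma \ref{lem:tube}, $F_u(g)\to0$ uniformly over $u\in U$ and $g\in\mathcal K$. The errors in Lemma \ref{lem:red} shift $u$ by $o(1/w)$. Independence of the cells therefore gives, uniformly over $u\in U$,
\begin{align}\label{eq:poisson}
\Gamma_j(u)=\prod_k\{1-F_u(g_k^0)\}+o(1)=e^{-\Lambda_j(u)}+o(1).
\end{align}
We have used that $e^{-(1+o(1))x}-e^{-x}\to0$ uniformly in $x\geq0$. In the same way, using \eqref{eq:self},
\begin{align*}
\widehat\Gamma_j(u)=\prod_k\Big(1-\int F_u\,d\widehat G_{j,k}\Big)+o(1)=\exp\Big(-J\int F_u\,d\widehat G_j\Big)+o(1).
\end{align*}
By Propositions \ref{prop:hel} and \ref{prop:stab}, the last exponent is $-(1+o_P(1))\Lambda_j(u)$, uniformly over $U$. Lemma \ref{lem:tube} gives $\Lambda_j(w_J/2)\to\infty$ and $\Lambda_j(2w_J)\to0$. Monotonicity extends the conclusion to all $u$.

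\emph{Part 2.} Write $j^*=j_n^*$. By Proposition \ref{prop:lepski}, with probability tending to one $\jh$ lies in the set $\mathcal J^*=\{j^*+m-\kappa,\dotsc,j^*+m\}$, which has bounded size. For $j\in\mathcal J^*$ and $m\geq\kappa$,
\begin{align*}
e_{j+l}\leq R2^{-al}e_{j^*}\leq R2^{-(m-\kappa)/2}2^{-al}\sigma_0r_j.
\end{align*}
So these levels are admissible when $m$ is large, and Part 1 gives the first assertion.

For the coverage we must show that the choice of level is asymptotically independent of the error. Let $\mathcal A$ be the $\sigma$-field generated by $(\widetilde f_{j^*},\sh)$. We claim that for $j\in\mathcal J^*$ and deterministic $u\in U$ with $\Lambda_j(u)=O(1)$,
\begin{align}\label{eq:indep}
P_0(T_j(f_0)\leq\sigma_0u\,|\,\mathcal A)-\Gamma_j(u)\to0\quad\text{in }L_2(P_0).
\end{align}
Both $T_j(f_0)$ and $\widetilde f_{j^*}$ are functions of $\widetilde f_{j_{\max}}$, which is independent of $\sh$. So the conditional probability equals $\prod_I(1-p_I)$. Here $I$ runs over the cells of level $j^*$, and $p_I$ is the conditional probability of a violation on $I$. The $p_I$ are independent, so the variance of the product is at most $\sum_I\E_0p_I^2$.

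Since $J\overline\Phi(u)\leq\Lambda_j(u)=O(1)$, we have $u\geq(1-o(1))w_J$. Split $\widehat f_j-f_0$ into the bias, the term $K_{j^*}\varepsilon$ and the remaining noise, and divide by $\sigma_0\sqrt{V_j}$. The bias is at most $w_J/50$. On the event $\mathcal N_{j^*}\in\mathcal A$ the second term is at most $Cw2^{-(m-\kappa)/2}\leq w_J/50$, for large $m$. The remaining noise is independent of $\mathcal A$. On each cell of level $j$ it is bounded by the norm of a centered Gaussian vector in $\mathbb R^d$ with covariance at most $I$. Hence $p_I\leq2^m\overline\chi(0.9w_J)\leq J^{-3/4}$ on $\mathcal N_{j^*}$. Thus $\sum_I\E_0p_I^2\leq J^{-1/2}+Jn^{-2}$, which proves \eqref{eq:indep}.

Fix $\gamma$ and a small $\delta>0$. By continuity choose $u_j^\pm\in U$ with $\exp\{-\Lambda_j(u_j^\pm)\}=1-\gamma\pm\delta$. By Part 1, Lemma \ref{lem:tube} and $|\sh-\sigma_0|\leq n^{-c}$, with probability tending to one
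\begin{align*}
\sigma_0u_j^-\leq\sh u_{\gamma,j}\leq\sigma_0u_j^+\qquad\text{for all }j\in\mathcal J^*.
\end{align*}
By Proposition \ref{prop:lepski}, the event $\{\jh=j\}$ agrees with an event in $\mathcal A$ up to probability $o(1)$. Therefore \eqref{eq:poisson} and \eqref{eq:indep} give
\begin{align*}
P_0(f_0\in\mathcal C_\gamma)\leq\sum_{j\in\mathcal J^*}P_0(\jh=j,\ T_j(f_0)\leq\sigma_0u_j^+)+o(1)=1-\gamma+\delta+o(1).
\end{align*}
The lower bound follows in the same way from $u_j^-$. All estimates are uniform in $f_0$. Uniformity in $\gamma$ follows because the coverage is monotone in $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:radius} and \ref{cor:poly}]
With probability tending to one, $u_{\gamma,\jh}\asymp w$ and $V_{\jh}\asymp2^{j_n^*}/n$. So the radius is of order $\sigma_0r_{j_n^*}$. This is the order of $\min_j(e_j+\sigma_0r_j)$, because $e_j\geq e_{j_n^*-1}>\sigma_0r_{j_n^*-1}$ for $j_{\min}\leq j<j_n^*$. It remains to insert $e_j\lesssim2^{-j\alpha}$ or $e_j\asymp2^{-j\alpha}$.
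\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $J=2^j$ and $\rho_n=J^{-\alpha}\sqrt{n/J}$. The assumption on $j$ says that $\rho_n\gtrsim w^{5\alpha-1}$. We construct a number $u$ and two priors on $\mathcal F^\alpha(\delta,R)$ with three properties:
\begin{itemize}
\item the two laws of the data are at total variation distance $o(1)$;
\item under the first prior, $\Gamma_j(u)\geq0.9$ with probability at least $0.9$;
\item under the second prior, $\Gamma_j(u)\leq0.1$.
\end{itemize}
The two error probabilities of the test $\{\widehat\Gamma(u)>1/2\}$ then sum to at least $1-o(1)$, which gives the theorem.

Let $f_*$ be a multiple of the piecewise linear interpolant of $x^\alpha$ at the points $2^{-i}$, $i\geq0$. At every level it is linear on all cells but the first, and $f_*(x/2)=2^{-\alpha}f_*(x)$. We can thus choose the multiple so that $e_i(f_*)=\frac12(\delta+R)2^{-i\alpha}$ for all $i$. Adding a function with $\alpha$-H\"older seminorm $o(1)$ keeps $f_*$ in the class. Let $b_*\lesssim\rho_n$ be the supremum of $|f_*-K_jf_*|/(\sigma_0\sqrt{V_j})$, which comes from the first cell. By passing to subsequences we may distinguish two cases.

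\emph{Case 1: $b_*\geq w_J-O(1)$.} Then $\rho_n\gtrsim w$, and under $f_*$ we have $T_j(f_*)/\sigma_0\leq b_*+O_P(1)$. Let $x_0$ nearly attain $b_*$. Add to $f_*$ the spike
\begin{align*}
\pm\sigma_0\sqrt{J/n}\,(\log w)(1-wJ|x-x_0|)_+,
\end{align*}
with the sign that increases the bias at $x_0$. Its H\"older seminorm is $O(w^\alpha\log w/\rho_n)=o(1)$. The Kullback--Leibler divergence is $O(\log^2w/w)$. The least squares projection of the spike is $o(\sqrt{J/n})$, so the standardized bias at $x_0$ grows by at least $c\log w$. Take the two point masses as priors, and $u=b_*+\sqrt{\log w}$.

\emph{Case 2: $b_*-w_J\to-\infty$.} Define $u$ by $Je^{-u^2/2}=\lambda$, for a small constant $\lambda$. Then $u=w_J+o(1)$, and the first cell is negligible. Cut every other cell into $W=\lfloor w\rfloor$ equal windows, and each window into $N=\lceil w^4/\log w\rceil$ equal slots. On cell $k$ add $\sigma_0n_k^{-1/2}h_k$ to $f_*$. On each slot $h_k$ is either zero or one period of a sine wave of amplitude $A/w$, where $A$ is a large constant. Independently across windows, draw the pattern of occupied slots from $\nu_0$ (first prior) or $\nu_1$ (second prior). These are the laws of Lemma \ref{lem:dual} with error $e^{-2A}$. The perturbation has H\"older seminorm $O(w^{-1}(WN)^\alpha/\rho_n)=o(1)$.

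In one window, the vector $\theta$ of mean shifts in units of $\sigma_0$ is linear in the pattern and has norm at most $1$. The moments of the two patterns agree up to a degree $D\asymp\sqrt N$. Put $\nu=\nu_0-\nu_1$. The squared $L_2$-distance between the two densities relative to standard Gaussian measure is
\begin{align*}
\iint e^{\langle\theta,\theta'\rangle}\,d\nu\,d\nu=\sum_{i>D}\frac1{i!}\iint\langle\theta,\theta'\rangle^i\,d\nu\,d\nu\lesssim\frac1{D!}.
\end{align*}
There are fewer than $n$ windows and $D\log D\gg\log n$. So the total variation distance tends to zero.

The sine waves have mean zero, so the least squares projection of $h_k$ is $o(1/w)$. As in \eqref{eq:poisson}, $\Gamma_j(u)=e^{-\Lambda}+o(1)$ with $\Lambda=\sum_{k\geq2}F_u(h_k)$. For a curve of length $l$, the tube inequality \cite{naiman} states that
\begin{align*}
P\Big(\sup_t|\langle\beta(t),\xi\rangle|>v\Big)\leq(l/\pi)e^{-v^2/2}+2\overline\Phi(v).
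\end{align*}
Thus an empty window contributes at most $Cw^{-1}e^{-u^2/2}$ to $F_u(h_k)$, and an occupied one at most $e^{2A}$ times this. Under the first prior, $\E\Lambda\leq C\lambda$ with $C$ independent of $A$. Fix $\lambda$ so small that $\Lambda\leq0.05$ with probability at least $0.9$.

Under the second prior every window contains a point where $h_k=-A/w$. Take such a point $t$ from every second window. By \eqref{eq:index}, the spherical caps of radius $c/w$ about the points $\beta(t)$ are disjoint. Each has measure of order $w^{1-d}$, and on each $v(\omega)\leq u-(cA-C)/w$. So \eqref{eq:polar} gives $F_u(h_k)\geq ce^{cA}e^{-u^2/2}$. Hence $\Lambda\geq3$ for large $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $\boldsymbol b(x)$ be the vector of B-splines. In \cite{yv} the posterior variance is $\sh_J^2\boldsymbol b^T\boldsymbol M\boldsymbol b$, and the posterior mean has sampling covariance $\sigma_0^2\boldsymbol b(x)^T(\boldsymbol M-\boldsymbol M\boldsymbol\Omega^{-1}\boldsymbol M)\boldsymbol b(x')$. The matrices $\boldsymbol M^{-1}$ and $\boldsymbol\Omega^{-1}$ are banded, with eigenvalues of order $n/J$ and $1$ respectively. By Proposition 3.2 and Lemma 5.1 of \cite{yv}, the arc length is $O(J)$, and with probability tending to one $\sh_J\leq\sigma_0+n^{-c}$ for all $J$ in our range. On this event the radius at each point is at most $\sqrt{2\log J}+o(1)$ sampling standard deviations.

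On each knot interval, a polynomial of degree less than $q$ differs from $x^q$ by at least $cJ^{-q}\geq c\sqrt{J/n}$ at some point. There the bias is at least $c$ standard deviations. So the error at that point exceeds the above bound on the radius with probability at least $J^{-1}e^{cw}$.

Choose such a point in every $\lceil\log^2n\rceil$-th knot interval. The inverse of a banded positive definite matrix with bounded condition number has entries that decay geometrically away from the diagonal \cite{dms}. Hence the errors at the chosen points have correlations $O(e^{-c\log^2n})$. Their joint law is then within $n^{-2}$ of the product of its marginals in total variation. The probability that all errors stay within the bound is at most $\exp(-ce^{cw}/\log^2n)+n^{-2}$. Sum over $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:snow}]
Let $2^{-k-1}<|t-t'|\leq2^{-k}$. Every $\psi_l$ has increment at most $\sum_i2^{-Hi}\min(2,2^{i-k})\lesssim2^{-Hk}$. For $l\equiv k$, the term of index $k$ has increment at least $2\sin(1/4)\,2^{-Hk}$. The other terms together contribute at most $2^{-Hk}\sum_{i\geq1}(2^{-(1-H)pi}+2\cdot2^{-Hpi})$, which is less than half of this for large $p$. The spanning functions and any orthonormal basis of their span are linear combinations of each other, so \eqref{eq:index} follows.
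\end{proof}

\section{Appendix}\label{sec:app}
\begin{lemma}\label{lem:circles}
For each $c_1>0$ there is $c_2>0$ such that the following holds for every small enough $\epsilon$ and every fixed $\eta>0$. Let $G,G'$ be distributions on $\mathcal K$ with $\hel(G,G')\leq n^{-c_1}$. Let $\pi$ be a polynomial of degree $D\lesssim w^{2-\eta}$ with $|\pi|\leq w^C$ on $\mathcal K$. Then
\begin{align*}
\Big|\int\pi(g)e^{zg(t)}\,d(G-G')(g)\Big|\leq n^{-c_2},\qquad t\in[0,1],\ z\in\mathbb C,\ |z|\leq5w.
\end{align*}
\end{lemma}

\begin{proof}
Let $\nu=G-G'$, and extend the inner product bilinearly to complex vectors $\zeta$. Since $\|g\|\leq\rho$ on $\mathcal K$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\int e^{\langle\zeta,g\rangle}d\nu\Big|=\Big|e^{-\langle\zeta,\zeta\rangle/2}\int e^{\langle\zeta,x\rangle}(p_G-p_{G'})\,d\mu\Big|\leq2\hel(G,G')\,e^{3\|\zeta\|^2/2+\rho\|\zeta\|}.
\end{align*}
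Let $\delta=\sqrt{c_1}/4$ and $\epsilon\leq\delta$. For $\|\zeta\|\leq2\delta w$ the right side is at most $2n^{-c_1/2}$.

Use orthonormal coordinates on $\mathcal W$. A monomial of degree at most $D$ involves at most $D$ of them, and $\sqrt D\leq\delta w$. Apply Cauchy's estimate on the unit polydisc in these coordinates. For $\|\zeta\|\leq\delta w$, it bounds the integral of the monomial times $e^{\langle\zeta,g\rangle}$ by $2D!\,n^{-c_1/2}$.

The set $\mathcal K$ contains a cube of side $2^{-O(L)}$ centered at zero, and $\dim\mathcal W\leq q2^L$. By repeated use of Markov's inequality on this cube, the absolute values of the coefficients of $\pi$ sum to $2^{O(DL)}=n^{o(1)}$. Hence
\begin{align}\label{eq:inner}
\Big|\int\pi(g)e^{\langle\zeta,g\rangle}d\nu\Big|\leq n^{-c_1/3},\qquad\|\zeta\|\leq\delta w.
\end{align}

Point evaluation has too large a norm for \eqref{eq:inner} to apply directly. Write $g=\sum_{l=1}^Lg_l$ with $g_l=(Q_l-Q_{l-1})g$, and consider the entire function
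\begin{align*}
\Theta(\lambda)=\int\pi(g)\exp\Big\{z\sum_{l=1}^L\lambda^lg_l(t)\Big\}\,d\nu(g).
\end{align*}
The functional $g\mapsto g_l(t)$ has norm $O(2^{l/2})$. So \eqref{eq:inner} gives $|\Theta|\leq n^{-c_1/3}$ on a circle $|\lambda|=\lambda_0<1$, with $\lambda_0$ independent of $\epsilon$.

Let $a'=\min(a,H)$. A function in $\mathcal K$ oscillates by $O(\rho2^{-a'l})$ on a cell of level $l-1$, so $\|g_l\|_\infty\lesssim\rho2^{-a'l}$. Thus $|\Theta|\leq2w^Cn^{C\epsilon}$ on the circle $|\lambda|=2^{a'/2}>1$. Hadamard's three circles theorem now gives $|\Theta(1)|\leq n^{-\vartheta c_1/3+C\epsilon+o(1)}$, where $\vartheta>0$ depends only on the two radii. Take $\epsilon$ small.
\end{proof}

\begin{lemma}\label{lem:search}
Fix $\eta>0$ and an integer $r$. Let $y=(y_1,\dotsc,y_r)$ and $z_i$, for $i$ in an interval of at most $N$ integers, be linear functions. Suppose that on a set $\mathcal K$ they are bounded by $\sqrt N$ and satisfy $|z_i-z_{i'}|\leq|i-i'|^{1/2}$. For any sets $A_i\subset\mathbb R^{1+r}$ and any $0<\delta<1/2$, there is a polynomial $\pi$ of degree $O(N^{1/2+\eta}\log(1/\delta))$ such that, on $\mathcal K$:
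\begin{itemize}
\item $0\leq\pi\leq1$;
\item $\pi\geq1-\delta$ if $(z_i,y)\in A_i$ for some $i$;
\item $\pi\leq\delta$ if every $(z_i,y)$ is at $\ell_\infty$-distance more than $1$ from $A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We regard a polynomial with values in $[0,1]$ on $\mathcal K$ as the acceptance probability of a randomized test. A variable $X$ with the Fej\'er density of order $k$ has $P(|X|>x)\leq C/(kx)$. For a bounded, even, $2\pi$-periodic function $\varphi$, the mean $\E\varphi(\vartheta+X)$ is a polynomial of degree less than $k$ in $\cos\vartheta$. We use three operations.

\emph{Measurement.} Let $x$ be a linear function with $|x|\leq b$, where $b\geq1$. Write $x=b\cos\vartheta$, and round $b\cos(\vartheta+X)$ to a fine grid. This returns $x$ to a fixed accuracy with a fixed small failure probability. Each outcome has a probability that is a polynomial of degree $O(b)$ in $x$. If a test depending on the outcome is run next, the degrees add.

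\emph{Amplification.} A majority vote reduces an error probability of $0.3$ to $\delta$. It multiplies the degree by $O(\log(1/\delta))$.

\emph{Disjunction.} Given tests $p_1,\dotsc,p_B$, write $\sum_lp_l=B\sin^2(\vartheta/2)$. The cases $\sum_lp_l\leq0.1$ and $\sum_lp_l\geq0.5$ are separated by $c/\sqrt B$ in $\vartheta$. So the Fej\'er mean of an indicator distinguishes them with error $0.1$. This multiplies the degree by $O(\sqrt B)$.

Fix an integer $h\geq\max(2,1/\eta)$. Put $B=\lceil N^{1/h}\rceil+1$ and $\kappa=1/(4h)$. Consider a block of at most $B^k$ consecutive indices with first index $i_0$, and arbitrary sets $A_i'\subset\mathbb R$. We claim, for $k\leq h$, that there is a test of error $0.1$ and degree at most $D_k$ with the following behavior. It accepts if $z_i-z_{i_0}\in A_i'$ for some $i$ in the block, and it rejects if every $z_i-z_{i_0}$ is at distance more than $2k\kappa$ from $A_i'$.

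For $k=0$ a constant suffices, so $D_0=0$. For $k\geq1$, split the block into at most $B$ blocks of size at most $B^{k-1}$. For the sub-block with first index $i_1$, measure $z_{i_1}-z_{i_0}$, which is bounded by $B^{k/2}$. Use accuracy $\kappa$ and failure probability $0.1$, and call the outcome $x$. Then run the test for the sub-block with the sets $A_i'-x+[-\kappa,\kappa]$. The combined test has error at most $0.2$. Amplify it to error $1/(10B)$, and take the disjunction over the sub-blocks. This proves the claim with
\begin{align*}
D_k\leq C\sqrt B\,(\log B)\,(D_{k-1}+B^{k/2}),\qquad\text{so that}\qquad D_h\lesssim B^{(h+1)/2}(\log B)^h\lesssim N^{1/2+\eta}.
\end{align*}

Now let $i_0$ be the first of all the indices. Measure $z_{i_0}$ and the coordinates of $y$ to accuracy $\kappa$, with total failure probability $0.1$ and degree $O(\sqrt N)$. Call the outcomes $\widehat z$ and $\widehat y$. Run the test of the claim with $k=h$ and $A_i'=\{x:(x+\widehat z,\widehat y)\text{ is within $\kappa$ of }A_i\}$. Since $(2h+2)\kappa<1$, this separates the two cases of the lemma with error $0.2$. Amplify to error $\delta$.
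\end{proof}

The last lemma is the dual form of the lower bound for OR in \cite{ns}. We include its short proof.

\begin{lemma}\label{lem:dual}
For $0<\delta<1$ there are distributions $\nu_0,\nu_1$ on $\{0,1\}^N$ with $\nu_0(\{0\})\geq1-\delta$ and $\nu_1(\{0\})=0$, whose moments agree up to degree $D=\lfloor\sqrt{\delta N/4}\rfloor$.
\end{lemma}

\begin{proof}
Let $p$ be a univariate polynomial of degree at most $D$. Markov's inequality gives $\sup_{[0,N]}|p'|\leq(\delta/2)\sup_{[0,N]}|p|$. Every point of $[0,N]$ is within $1$ of $\{1,\dotsc,N\}$, so $|p(0)|\leq(1+\delta)\max_{1\leq i\leq N}|p(i)|$. By the Hahn--Banach theorem there is a signed measure $\lambda$ on $\{1,\dotsc,N\}$, of total variation at most $1+\delta$, with $p(0)=\int p\,d\lambda$ for all such $p$.

Let $\lambda_0$ be $\lambda^-$ plus a unit mass at zero, and let $\lambda_1=\lambda^+$. These measures have the same moments up to degree $D$, and $\lambda^-$ has mass at most $\delta/2$. Normalize them. To obtain $\nu_i$, draw a size from $\lambda_i$ and then a uniformly random subset of that size. Given the size, a moment of degree at most $D$ is a polynomial of degree at most $D$ in the size.
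\end{proof}

\begin{thebibliography}{99}\small
\bibitem{aa} Aaronson, S. and Ambainis, A. (2005). Quantum search of spatial regions. \emph{Theory Comput.} 1, 47--79.
\bibitem{arm} Armstrong, T. B. (2021). Adaptation bounds for confidence bands under self-similarity. \emph{Bernoulli} 27. arXiv:1810.09762.
\bibitem{akp} Armstrong, T. B., Koles\'ar, M. and Plagborg-M{\o}ller, M. (2022). Robust empirical Bayes confidence intervals. \emph{Econometrica} 90. arXiv:2004.03448.
\bibitem{assouad} Assouad, P. (1983). Plongements lipschitziens dans $\mathbb R^n$. \emph{Bull. Soc. Math. France} 111, 429--448.
\bibitem{bull} Bull, A. D. (2012). Honest adaptive confidence bands and self-similar functions. \emph{Electron. J. Stat.} 6, 1490--1516.
\bibitem{cl} Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
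\bibitem{cn} Castillo, I. and Nickl, R. (2014). On the Bernstein--von Mises phenomenon for nonparametric Bayes procedures. \emph{Ann. Statist.} 42, 1941--1969.
\bibitem{cr} Castillo, I. and Ro\v{c}kov\'a, V. (2021). Uncertainty quantification for Bayesian CART. \emph{Ann. Statist.} 49. arXiv:1910.07635.
\bibitem{cck} Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 1787--1818.
\bibitem{dms} Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.
\bibitem{gn} Gin\'e, E. and Nickl, R. (2010). Confidence bands in density estimation. \emph{Ann. Statist.} 38, 1122--1170.
\bibitem{hh} Hall, P. and Horowitz, J. (2013). A simple bootstrap method for constructing nonparametric confidence bands for functions. \emph{Ann. Statist.} 41, 1892--1921.
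\bibitem{hmw} H{\o}yer, P., Mosca, M. and de Wolf, R. (2003). Quantum search on bounded-error inputs. \emph{Proc. ICALP}, 291--299.
\bibitem{kw} Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} 27, 887--906.
\bibitem{lepski} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.
\bibitem{lns} Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\bibitem{ling} Ling, W., Li, S., Guan, J. and Ignatiadis, N. (2026). Empirical Bayes rebiasing. arXiv:2605.08069.
\bibitem{low} Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.} 25, 2547--2554.
\bibitem{naiman} Naiman, D. Q. (1986). Conservative confidence bands in curvilinear regression. \emph{Ann. Statist.} 14, 896--906.
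\bibitem{ns} Nisan, N. and Szegedy, M. (1994). On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4, 301--313.
\bibitem{psw} Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. \emph{Proc. COLT}.
\bibitem{ray} Ray, K. (2017). Adaptive Bernstein--von Mises theorems in Gaussian white noise. \emph{Ann. Statist.} 45, 2511--2536.
\bibitem{sl} Sun, J. and Loader, C. R. (1994). Simultaneous confidence bands for linear regression and smoothing. \emph{Ann. Statist.} 22, 1328--1345.
\bibitem{szabo} Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43, 1391--1428.
\bibitem{yg} Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. \emph{Ann. Statist.} 44, 1069--1102.
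\bibitem{yv} Yoo, W. W. and van der Vaart, A. W. (2017). The Bayes Lepski's method and credible bands through volume of tubular neighborhoods. arXiv:1711.06926.
\bibitem{zhang} Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. \emph{Statist. Sinica} 19, 1297--1318.
\end{thebibliography}
\end{document}
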